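\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Nm}{\mathrm{N}}

\begin{document}

\title[Integrality of hypergeometric series with algebraic parameters]
{Criteria for the integrality of hypergeometric series with parameters
from number fields of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christol gave an effective criterion for the N-integrality of hypergeometric
series with rational parameters, and Hong and Wang extended it to parameters
from a quadratic field. In this paper, we treat number fields of any degree.
We first group the irrational parameters by the rational plane that they span
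with $1$, and prove that each group of an N-integral series yields an N-integral
series by itself, a property decided by a finite test. Next, we give an effective
sufficient condition for N-integrality over every number field. Finally, we
obtain effective necessary and sufficient conditions over every number field when
no lower parameter is a rational number other than $1$, and for all parameters
when the field is nonabelian and has no proper subfield except $\Q$. We show that
the case left open contains the problem of the density of roots of polynomial
congruences to prime moduli. The main ingredient is a bound for the common prime
divisors of two Pochhammer symbols, which takes the place of the uniform
distribution theorem used in the quadratic case.
\end{abstract}
\maketitle

\section{Introduction}
Let $K$ be a number field of degree $\kappa$ with ring of integers
$\mathcal{O}_K$. Given upper parameters $\bm\alpha=(\alpha_1,...,\alpha_r)$ and
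lower parameters $\bm\beta=(\beta_1,...,\beta_s)$ in $K\setminus\Z_{\le0}$, we
consider the {\it hypergeometric series}
$$F_{\bm{\alpha,\beta}}(z):=\sum_{n=0}^{\infty}A_nz^n,\qquad
A_n:=\frac{(\alpha_1)_n\cdots(\alpha_r)_n}{(\beta_1)_n\cdots(\beta_s)_n},$$
where $(x)_n:=x(x+1)\cdots(x+n-1)$. It is called {\it N-integral} if
$F_{\bm{\alpha,\beta}}(cz)\in\mathcal{O}_K[[z]]$ for some nonzero $c\in K$.

The case of rational parameters was settled by Christol. For $x\in\R$, write
$\langle x\rangle$ for the representative of $x$ modulo $\Z$ in $(0,1]$. Put
$x\preccurlyeq y$ if $\langle x\rangle<\langle y\rangle$ or $x-y\in\Z_{\ge0}$.
This is a total order on $\R$. For rational $\bm\alpha$ and $\bm\beta$ with least
common denominator $d_{\bm{\alpha,\beta}}$, the {\it Christol function} is
$$\delta_{\bm{\alpha,\beta}}(x,a):=\#\{i:a\alpha_i\preccurlyeq x\}
-\#\{j:a\beta_j\preccurlyeq x\}.$$

\begin{thm}\cite{Ch}\label{thm1.1}
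Let $\bm\alpha$ and $\bm\beta$ be rational. Then $F_{\bm{\alpha,\beta}}(z)$ is
N-integral if and only if $\delta_{\bm{\alpha,\beta}}(x,a)\ge0$ for all $x\in\R$
and all $a\in\{1,...,d_{\bm{\alpha,\beta}}\}$ coprime to $d_{\bm{\alpha,\beta}}$.
\end{thm}

This theorem underlies the work of Delaygue, Rivoal and Roques \cite{DRR} on
mirror maps. Hong and Wang \cite{HW} asked for an effective criterion for
algebraic parameters, and found one when $K$ is quadratic
\cite[Theorem 1.4]{HW}. Their proof of necessity rests on the uniform
distribution of the roots of a quadratic congruence to prime moduli, due to Duke,
Friedlander and Iwaniec \cite{DFI} and T\'oth \cite{To}. The analogue of that
theorem in arbitrary degree is a conjecture (see \cite{Hr}). Quadratic parameters
were studied further by Franc, Heisz and Nardone \cite{FHN} and by Kenison et
al.\ \cite{KK}. The latter allow certain families of quadratic fields, by choosing
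primes that split in only one of them. In higher degree, the closest result that
we know is Galochkin's description of the hypergeometric $G$-functions
\cite{Ga}, which is discussed by F\"urnsinn and Yurkevich \cite{FY}. It concerns
the case $r=s$ and does not decide N-integrality when $r>s$.

In this paper, we study the question of Hong and Wang for arbitrary $K$, $r$ and
$s$. Let $\Psi$ be the list of all $r+s$ parameters, with repetitions. Set
$e_\gamma:=1$ for an upper parameter $\gamma$ and $e_\gamma:=-1$ for a lower one.
For a sublist $\Psi'$, let
$$e(\Psi'):=\sum_{\gamma\in\Psi'}e_\gamma,\qquad
A_n(\Psi'):=\prod_{\gamma\in\Psi'}(\gamma)_n^{e_\gamma}.$$
Let $\Psi_0$ be the list of rational parameters. We denote its upper and lower
parts by $\bm\mu$ and $\bm\nu$, and put $d:=d_{\bm{\mu,\nu}}$, with $d=1$ if
$\Psi_0$ is empty. Two irrational parameters $\gamma$ and $\gamma'$ are in the
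same {\it class} if $\gamma'\in\Q+\Q\gamma$. Let $\Psi_1,...,\Psi_t$ be the
classes. Over a quadratic field one has $t\le1$.

For each class choose $\theta_i\in K$ such that every $\gamma\in\Psi_i$ has the
form $\gamma=c_\gamma\theta_i+b_\gamma$ with $c_\gamma\in\Z\setminus\{0\}$ and
$b_\gamma\in\Q$. Let $B:=2\max|b_\gamma|$. For $w\in\Q$ and $n\ge0$, we define
$$k_\gamma(w):=c_\gamma w-b_\gamma,\qquad
\Delta_i(w,n):=\sum_{\substack{\gamma\in\Psi_i\\ k_\gamma(w)\in\{0,...,n-1\}}}e_\gamma.$$
Since $\gamma+k_\gamma(w)=c_\gamma(\theta_i+w)$, one has
\begin{equation}\label{eq1.1}
A_n(\Psi_i)=\prod_{\gamma\in\Psi_i}c_\gamma^{e_\gamma n}
\prod_{w\in\Q}(\theta_i+w)^{\Delta_i(w,n)}.
\end{equation}

{\bf Statement I}: $\Delta_i(w,n)\ge0$ for all $1\le i\le t$, all $n\ge0$ and all
$w\in\Q$ with $B<|w|\le B+1$.

This is a finite test. Indeed, only finitely many such $w$ make some
$k_\gamma(w)$ an integer, and $\Delta_i(w,n)$ is constant for
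$n>\max k_\gamma(w)$. Our first result needs no hypothesis on the field or on the
parameters.

\begin{thm}\label{thm1.2}
The following assertions are equivalent.

{\rm (i).} There is a constant $C$ such that, for every $n\ge1$, the coefficient
$A_n$ is integral at all prime ideals lying above prime numbers $p>Cn$.

{\rm (ii).} Statement I is true.

{\rm (iii).} For each $1\le i\le t$, the series $\sum_nA_n(\Psi_i)z^n$ is
N-integral.

\noindent In particular, all three hold if $F_{\bm{\alpha,\beta}}(z)$ is
N-integral.
\end{thm}

Thus the denominators produced by one class can never be removed by upper
parameters outside that class, however many of them there are.

It remains to understand the rational parameters. The additive group generated by
$1$ and $\Psi$ meets $\Q$ in $\frac1E\Z$ for some multiple $E$ of $d$. Let
$\zeta_E$ be a primitive $E$-th root of unity, $L$ the Galois closure of
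$K(\zeta_E)$ over $\Q$, and $G:={\rm Gal}(L/\Q)$. For $\sigma\in G$, define
$a_\sigma\in\{1,...,E\}$ by $\sigma(\zeta_E)^{a_\sigma}=\zeta_E$. The element
$\sigma$ fixes either all members of a class or none. Let $\Psi_\sigma$ be the
union of $\Psi_0$ and of those classes $\Psi_i$ that are fixed by $\sigma$ and
satisfy $e(\Psi_i)>0$.

The group generated by $1/E$ and $\Psi_\sigma$ has a basis
$1/E,\omega_1,...,\omega_g$. For an element
$\lambda=\lambda_0+\lambda_1\omega_1+\cdots+\lambda_g\omega_g$ of this group, with
$\lambda_0\in\frac1E\Z$ and $\lambda_1,...,\lambda_g\in\Z$, a positive integer $a$
coprime to $E$, and $\bm y\in\R^g$, put
$$\lambda(a,\bm y):=a\lambda_0+\lambda_1y_1+\cdots+\lambda_gy_g.$$
We call $\bm y$ {\it generic} for $a$ if $\lambda(a,\bm y)\notin\Z$ for every
$\lambda\notin\Z$ of the form $\gamma$ or $\gamma-\gamma'$ with
$\gamma,\gamma'\in\Psi_\sigma$. Following the construction of \cite{HW} for $g=1$,
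we define for $\rho\in\Psi_\sigma$
\begin{equation}\label{eq1.2}
\delta_\sigma(\rho,a):=\min_{\bm y\ {\rm generic}}\
\sum_{\substack{\gamma\in\Psi_\sigma\\ \gamma(a,\bm y)\preccurlyeq\rho(a,\bm y)}}e_\gamma.
\end{equation}
This depends on $a$ only modulo $E$. The sum is periodic in $\bm y$ modulo $\Z^g$
and is constant on the cells cut out of the unit cube by finitely many rational
hyperplanes, so $\delta_\sigma(\rho,a)$ is computable. We say that $\rho$ is
{\it minimal} if $\rho-c\notin\Psi_\sigma$ for all positive integers $c$. Let
${\rm ord}(a)$ be the order of $a$ modulo $E$.

{\bf Statement II}: $e(\Psi_\sigma)\ge0$ for all $\sigma\in G$.

{\bf Statement III$(\sigma)$}: $\delta_\sigma(\rho,a_\sigma)\ge0$ for all
$\rho\in\Psi_\sigma$. If $e(\Psi_\sigma)=0$, then moreover, for all
$1\le h\le{\rm ord}(a_\sigma)$, one has
$\sum_{l=1}^h\delta_\sigma(\rho,a_\sigma^l)\ge0$ for all $\rho\in\Psi_\sigma$, and
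$\delta_\sigma(\rho,a_\sigma^h)\ge0$ for all minimal $\rho\in\Psi_\sigma$.

For $x\in\Z_p$, let $T_l(x)\in\{0,...,p^l-1\}$ be the residue of $-x$ modulo
$p^l$. For almost all prime ideals $\p\mid p$ of $L$ with Frobenius element
$\sigma$, the $\omega_j$ lie in $\Z_p\subset L_\p$, and we set
$$\bm y_l(\p):=p^{-l}\big(T_l(\omega_1),...,T_l(\omega_g)\big).$$
We say that $\sigma$ {\it has dense residues} if, for each $h\ge1$, every nonempty
open subset of $(0,1)^{gh}$ contains $(\bm y_1(\p),...,\bm y_h(\p))$ for
infinitely many such $\p$.

\begin{thm}\label{thm1.3}
Let $K$ be any number field. Then the following hold.

{\rm (i).} If Statements I and II are true and Statement III$(\sigma)$ is true for
all $\sigma\in G$, then $F_{\bm{\alpha,\beta}}(z)$ is N-integral.

{\rm (ii).} If $F_{\bm{\alpha,\beta}}(z)$ is N-integral, then Statements I and II
are true. So is Statement III$(\sigma)$, provided that $\Psi_\sigma=\Psi_0$, or
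$K$ is quadratic, or $\sigma$ has dense residues.
\end{thm}

For quadratic $K$ this is a necessary and sufficient condition, and hence another
form of the criterion of Hong and Wang. To state our criterion in higher degree,
let $a\in\{1,...,d\}$ be coprime to $d$. We call $a$ {\it free} if some
$\sigma\in G$ satisfies $a_\sigma\equiv a\bmod d$ and $\Psi_\sigma=\Psi_0$.

{\bf Statement IV$(a)$}: $\delta_{\bm{\mu,\nu}}(a\beta,a)\ge0$ for every component
$\beta\ne1$ of $\bm\nu$.

\begin{thm}\label{thm1.4}
Let $K$ be any number field. Then the following hold.

{\rm (i).} Suppose that Statement IV$(a)$ is true for every $a$ that is not free.
Then $F_{\bm{\alpha,\beta}}(z)$ is N-integral if and only if Statements I and II
are true and Statement IV$(a)$ is true for every $a$.

{\rm (ii).} If $F_{\bm{\mu,\nu}}(z)$ is N-integral, for instance if all $\beta_j$
are irrational, then $F_{\bm{\alpha,\beta}}(z)$ is N-integral if and only if
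Statement I is true.

{\rm (iii).} If every rational $\beta_j$ equals $1$, then
$F_{\bm{\alpha,\beta}}(z)$ is N-integral if and only if Statements I and II are
true.

{\rm (iv).} Suppose that $\Q$ is the only proper subfield of $K$ and that
$K\not\subset\Q(\zeta_d)$. Then $F_{\bm{\alpha,\beta}}(z)$ is N-integral if and
only if Statement I is true and $(\bm\mu,\bm\nu)$ satisfies the condition of
Theorem \ref{thm1.1}.
\end{thm}

Part (iv) answers the question of Hong and Wang, for all parameters, over every
noncyclic field of prime degree and over every field of degree $\kappa\ge3$ whose
Galois closure has group $S_\kappa$. We do not answer it in all cases. We expect
the condition in Theorem \ref{thm1.3} (i) to be always necessary, but we have not
proved that every $\sigma$ has dense residues. Proposition \ref{prop5.1} shows
that some input of this kind is unavoidable: a criterion covering all cases would
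decide whether infinitely many normalized roots of a polynomial congruence to prime
moduli fall in a prescribed short interval.

The difficulty in Theorem \ref{thm1.2} is that a large prime ideal dividing a
factor $\beta_j+k$ may also divide a factor $\alpha_i+k'$ from another class.
Proposition \ref{prop3.3} shows that this is rare on average over many dyadic
scales. Its proof uses an auxiliary polynomial and borrows three ideas. The use of
binomial polynomials to keep a linear system small is due to Fel'dman \cite{Fe}.
The argument with translates is modelled on zero estimates such as \cite{Ph}. The
gain from many scales was suggested by Erd\H{o}s's theorem on infinite Sidon sets
(see \cite[Chapter II]{HR}). Our local analysis follows \cite{Ch} and \cite{HW}.

The plan of the paper is as follows. Section 2 collects the facts about a single
class. In Section 3, we bound the common prime divisors of two Pochhammer symbols
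and prove Theorem \ref{thm1.2}. Theorems \ref{thm1.3} and \ref{thm1.4} are proved
in Section 4. Section 5 discusses the remaining case and ends with an example.

Throughout, ``almost all'' means all but finitely many. The prime number below
$\p$ is $p$, the norm of $\p$ is $\Nm\p$, and the valuation $v_\p$ has value group
$\Z$. Implied constants may depend on the field and on the parameters.

\section{Prime divisors attached to one class of parameters}

We begin with the local description of N-integrality.

\begin{lem}\cite[Theorem 1.3]{HW}\label{lem2.1}
The series $F_{\bm{\alpha,\beta}}(z)$ is N-integral if and only if, for almost all
prime ideals $\p$ of $K$, one has $v_\p(A_n)\ge0$ for all $n\ge0$.
\end{lem}

Hence we may use the prime ideals of any finite extension of $K$. For a prime
ideal $\p$, a sublist $\Psi'$ and $l\ge1$, let
$$V_l(\Psi',n):=\sum_{\gamma\in\Psi'}e_\gamma\,\#\{0\le k<n:v_\p(\gamma+k)\ge l\}.$$
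If all parameters are integral at $\p$, then
\begin{equation}\label{eq2.1}
v_\p(A_n(\Psi'))=\sum_{l\ge1}V_l(\Psi',n).
\end{equation}

\begin{lem}\label{lem2.2}
Let $1\le i\le t$, let $w\in\Q$ with $|w|>B$, and let $w'=w+m\,{\rm sgn}(w)$ with
$m\in\Z_{\ge0}$. Then the functions $\Delta_i(w,\cdot)$ and $\Delta_i(w',\cdot)$
have the same set of values. The second takes each of them at some
$n\le1+\max|k_\gamma(w')|$.
\end{lem}

\begin{proof}
One has $k_\gamma(w')-k_\gamma(w)\in\Z$. By the choice of $B$, the signs of the
functions $k_\gamma$ and $k_\gamma-k_{\gamma'}$ are constant on $(B,\infty)$ and on
$(-\infty,-B)$. So the list of $\gamma\in\Psi_i$ with $k_\gamma\in\Z_{\ge0}$, and
its ordering by the size of $k_\gamma$ including ties, are the same at $w$ and at
$w'$. The values of $\Delta_i$ are $0$, taken at $n=0$, and the sums of $e_\gamma$
over the initial segments $k_\gamma\le k_\rho$ of this list, taken at
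$n=k_\rho+1$.
\end{proof}

\begin{lem}\label{lem2.3}
Assume Statement I and let $1\le i\le t$. Then the following hold.

{\rm (i).} For almost all $\p$, one has $V_l(\Psi_i,n)\ge0$ for all $l\ge1$ and
$n\ge0$.

{\rm (ii).} One has $e(\Psi_i)\ge0$.

{\rm (iii).} Let $e(\Psi_i)=0$ and let $x\in K$ satisfy $\gamma+x\notin\Z$ for all
$\gamma\in\Psi_i$. Then, for almost all $\p$, one has $v_\p(A_n(\Psi_i))=0$
whenever $n\equiv x\bmod\p$.
\end{lem}

\begin{proof}
By Lemma \ref{lem2.2}, $\Delta_i(w,n)\ge0$ for all $|w|>B$. So negative values
occur only for $w$ in the finite set
$$S:=\{w\in\Q:|w|\le B,\ k_\gamma(w)\in\Z\ {\rm for\ some}\ \gamma\in\Psi_i\}.$$
For almost all $\p$, the numbers $c_\gamma$ and $\theta_i+w$ with $w\in S$ are
units at $\p$.

(i). For such $\p$, the number $V_l(\Psi_i,n)$ is the sum of $\Delta_i(w,n)$ over
the $w$ with $v_\p(\theta_i+w)\ge l$, and none of these lies in $S$.

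(ii). One has $\sum_w\Delta_i(w,n)=ne(\Psi_i)$. The negative terms add up to at
least $-R$, where $R:=s\,\#S$. Now let $n\to\infty$.

(iii). Since $e(\Psi_i)=0$, at most $R$ values of $w$ have $\Delta_i(w,n)>0$. Take
one of them. Then $\Delta_i(w+j,n)\ne\Delta_i(w,n)$ for some integer $1\le j\le R$.
So for some $\gamma$, exactly one of $k_\gamma(w)$ and $k_\gamma(w)+jc_\gamma$ lies
in $\{0,...,n-1\}$. Hence $k_\gamma(w)$ is an integer of the form $O(1)$ or
$n+O(1)$. It follows that $c_\gamma(\theta_i+w)=\gamma+k_\gamma(w)$ is congruent
modulo $\p$ to one of finitely many nonzero numbers $\gamma+k$ or $\gamma+x+k$,
which do not depend on $n$. Thus, for almost all $\p$, every factor in
(\ref{eq1.1}) is a unit.
\end{proof}

The next lemma is the classical argument of Chebyshev and Nagell \cite{Na}; see
also \cite{MR}.

\begin{lem}\label{lem2.4}
Let $\xi\in K\setminus\Q$ and $C\ge1$. There is a constant $c>0$ such that, for all
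large $N$, at least $cN$ prime ideals $\p$ of $K$ satisfy $p>CN$ and
$v_\p(\xi+m)>0$ for some integer $0\le m<N$.
\end{lem}

\begin{proof}
We may assume that $K=\Q(\xi)$, so that $\kappa\ge2$. Taking norms gives
$$\sum_\p v_\p((\xi)_N)\log\Nm\p=\kappa N\log N+O(N)$$
and $v_\p(\xi+m)\log\Nm\p\le\kappa\log N+O(1)$ for all $\p$ and $0\le m<N$. Let
$m_0$ maximize $v_\p(\xi+m)$ in this range. For $m\ne m_0$ one has
$v_\p(\xi+m)\le v_\p(m-m_0)$, and $m_0!(N-1-m_0)!$ divides $(N-1)!$. Hence
\begin{equation}\label{eq2.2}
v_\p((\xi)_N)\log\Nm\p\le v_\p((N-1)!)\log\Nm\p+\kappa\log N+O(1).
\end{equation}
Almost all $\p$ that divide some $\xi+m$ are unramified of degree one, because
$\xi$ generates $K$. Each exception contributes $O(N)$. By (\ref{eq2.2}) and the
estimates of Chebyshev and Mertens for prime ideals, the $\p$ with $p\le CN$
contribute at most
$$\sum_{\Nm\p\le CN}\Big(\frac{N\log\Nm\p}{\Nm\p-1}+O(\log N)\Big)+O(N)
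=N\log N+O(N).$$
So the $\p$ with $p>CN$ contribute at least $(\kappa-1)N\log N-O(N)$. By
(\ref{eq2.2}), each of them contributes at most $\kappa\log N+O(1)$. The lemma
follows.
\end{proof}

\section{Common prime divisors of two Pochhammer symbols and proof of
Theorem \ref{thm1.2}}

Let $\xi,\eta\in K$ be such that $1,\xi,\eta$ are linearly independent over $\Q$.
Define
$$\Theta_{\xi,\eta}(N):=\sum\log\Nm\p,$$
where $\p$ runs over the prime ideals of $K$ with $v_\p(\xi-k)>0$ and
$v_\p(\eta-k')>0$ for some integers $k,k'\in[-N,N]$. Taking norms gives
$\Theta_{\xi,\eta}(N)=O(N\log N)$. Our aim is to save an arbitrarily large constant
factor on average.

Fix an integer $J\ge1$ and let $n$ be a large integer. Until the end of the proof of
Proposition \ref{prop3.3}, implied constants may depend on $J,\xi,\eta$ and $K$. Put
$$m_j:=2^{J-j}\ \ (1\le j\le J),\qquad D_0:=\lfloor8\sqrt J\,2^Jn\rfloor,\qquad
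D:=2D_0+2n\le17\sqrt J\,2^Jn.$$
For $b\in\{1,2\}$, let $I_b$ be the ideal of the polynomials in $\Q[X,Y]$ which, for
every $j$, vanish to order at least $m_j$ at every $\bm w\in\Z^2$ with
$\|\bm w\|_\infty\le(2^j+b)n$. Finally, let
$$\Pi:=(\xi,\eta)+\{0,...,n-1\}^2.$$

\begin{lem}\label{lem3.1}
For large $n$, there is a polynomial $P_1\in I_1$ of degree at most $2D_0$ with no
zero in $\Pi$.
\end{lem}

\begin{proof}
The ideal $I_2$ is defined by at most
$$\sum_{j=1}^J(2^{j+2}n+1)^2m_j^2\le25J\,4^Jn^2$$
linear conditions. The space of polynomials of degree at most $D_0$ has dimension
greater than $32J\,4^Jn^2$. So a nonzero $P_0\in I_2$ of least degree has
$\deg P_0\le D_0$. The translates $P_0(\bm x+\bm v)$ with
$\bm v\in\{0,...,n-1\}^2$ belong to $I_1$. Let $H$ be their greatest common divisor
in $\Q[X,Y]$.

We claim that $H$ has no zero in $\Pi$. Let $\pi\in\Q[X,Y]$ be an irreducible factor
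of $H$. All $n^2$ polynomials $\pi(\bm x-\bm v)$ divide $P_0$, and $n^2>D_0$ for
large $n$. So two of them are proportional, and comparing their terms of highest
degree shows that they are equal. Thus $\pi$ is invariant under translation by a
nonzero vector of $\Z^2$, and hence by all real multiples of that vector. It follows
that $\pi=\pi_1(u_1X+u_2Y)$ with $u_1,u_2\in\Z$ and $\pi_1$ irreducible over $\Q$.
If $\deg\pi_1\ge2$, then $\pi$ has no zero in $\Z^2$, so $P_0/\pi\in I_2$. This
contradicts the choice of $P_0$. Hence $\pi$ is a rational polynomial of degree one.
As $1,\xi,\eta$ are linearly independent over $\Q$, it has no zero in $\Pi$. The
claim follows.

Let $Q_1:=P_0/H$. The quotients $P_0(\bm x+\bm v)/H$ have no common factor, so some
nonzero rational linear combination $Q_2$ of them is coprime to $Q_1$. Both $HQ_1$
and $HQ_2$ lie in $I_1$ and have degree at most $D_0$. If $Q_1$ or $Q_2$ is constant,
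we take $P_1=H$.

Otherwise, let $d_1$ and $d_2$ be their degrees. Their homogenizations define a
finite subscheme $Z$ of $\mathbb{P}^2_\Q$. The Koszul sequence
$$0\to\mathcal{O}\to\mathcal{O}(d_2)\oplus\mathcal{O}(d_1)\to
\mathcal{I}_Z(d_1+d_2)\to0$$
gives $H^1(\mathcal{I}_Z(d_1+d_2))=0$. So the polynomials of degree at most
$d_1+d_2$ map onto the Artinian ring $\Q[X,Y]/(Q_1,Q_2)$. Choose such a polynomial
$Q_3$ whose image is $0$ in the local factors at points of $\Z^2$ and $1$ in all
other local factors. In the local ring of any $\bm w\in\Z^2$, one has
$HQ_3\in(HQ_1,HQ_2)$. Hence $HQ_3\in I_1$, and $\deg HQ_3\le2D_0$. The points of
$\Pi$ are not rational, so $Q_1,Q_2,Q_3$ have no common zero in $\Pi$. Since $\Pi$
is finite, a suitable rational linear combination of $HQ_1,HQ_2,HQ_3$ has the
required properties.
\end{proof}

Lemma \ref{lem3.1} says nothing about the size of $P_1$. We use it only to count
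dimensions. In the next two proofs we need the bound
\begin{equation}\label{eq3.1}
\Big|\binom xi\Big|\le\binom{\lceil|x|\rceil+i}{i}\le2^{|x|+i+1}
\qquad(x\in\mathbb{C},\ i\ge0).
\end{equation}

\begin{lem}\label{lem3.2}
For large $n$, there is a polynomial
\begin{equation}\label{eq3.2}
P=\sum_{i+i'\le D}u_{i,i'}\binom Xi\binom Y{i'}\in I_1
\end{equation}
with $u_{i,i'}\in\Z$ and $|u_{i,i'}|\le\exp(O(n))$, which is nonzero at some point
of $\Pi$.
\end{lem}

\begin{proof}
Let $W$ be the space of elements of $I_1$ of degree at most $D$, and let $W_0$ be the
subspace of those vanishing on all of $\Pi$. The space $W$ contains $P_1Q$ for every
$Q\in\Q[X,Y]$ of degree less than $n$ in each variable. A nonzero $Q$ of this kind
cannot vanish on the $n\times n$ grid $\Pi$. So Lemma \ref{lem3.1} gives
\begin{equation}\label{eq3.3}
\dim W_0\le\dim W-n^2.
\end{equation}

Using the coordinates $u_{i,i'}$, we regard $W$ as a subspace of $\Q^M$ with
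$M=O(n^2)$. Let $\ell:={\rm lcm}(1,...,D)=\exp(O(n))$. For $1\le i\le D$, one has
$$\binom{\ell X}{i}=\frac{\ell X}{i}\prod_{k=1}^{i-1}\Big(\frac{\ell X}{k}-1\Big)\in\Z[X].$$
By Vandermonde's identity, $\binom{x+\ell X}{i}\in\Z[X]$ for all $x\in\Z$. By
(\ref{eq3.1}) and Cauchy's inequality, the coefficient of $X^k$ in this polynomial
has absolute value at most $\ell^k2^{|x|+D+2}$. Now $P$ vanishes to order at least
$m_j$ at $\bm w$ exactly when the coefficients of total degree less than $m_j$ in
$P(w_1+\ell X,w_2+\ell Y)$ are zero. As $m_j\le2^J$, the space $W$ is defined by at
most $M$ independent linear equations with integer coefficients of size
$\exp(O(n))$.

The lattice $W\cap\Z^M$ has the same covolume as $W^\perp\cap\Z^M$. By Hadamard's
inequality, this covolume is at most $\exp(O(n^3))$. Let $R:=\dim W$, and let
$1\le\tau_1\le\cdots\le\tau_R$ be the successive minima of $W\cap\Z^M$ for the
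Euclidean norm. Minkowski's second theorem gives
$$\tau_{R-n^2+1}^{\,n^2}\le\tau_1\cdots\tau_R\le R^{R/2}\exp(O(n^3))=\exp(O(n^3)).$$
So the lattice contains $R-n^2+1$ linearly independent vectors of length at most
$\exp(O(n))$. By (\ref{eq3.3}), one of them is not in $W_0$.
\end{proof}

\begin{prop}\label{prop3.3}
Let $\xi,\eta\in K$ be such that $1,\xi,\eta$ are linearly independent over $\Q$.
For every fixed $J\ge1$, one has, as $n\to\infty$,
$$\sum_{j=1}^J2^{-j}\Theta_{\xi,\eta}(2^jn)\le34\kappa\sqrt J\,n\log n+O(n).$$
\end{prop}

\begin{proof}
Take $P$ from Lemma \ref{lem3.2} and a point $\bm x=(\xi,\eta)+\bm v\in\Pi$ with
$P(\bm x)\ne0$. Let $q$ be a positive integer with $q\xi,q\eta\in\mathcal{O}_K$. By
(\ref{eq3.2}), $D!\,P\in\Z[X,Y]$. So $\Omega:=q^DD!\,P(\bm x)$ is a nonzero element
of $\mathcal{O}_K$. By (\ref{eq3.1}), all its conjugates have absolute value at most
$D!\exp(O(n))$. Hence
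\begin{equation}\label{eq3.4}
\sum_\p v_\p(\Omega)\log\Nm\p\le\kappa D\log D+O(n)
\le17\kappa\sqrt J\,2^Jn\log n+O(n).
\end{equation}

Let $\p$ be counted in $\Theta_{\xi,\eta}(2^jn)$, with $j\in\{1,...,J\}$ as small as
possible. Then $\bm x$ is congruent modulo $\p$ to a point $\bm w\in\Z^2$ with
$\|\bm w\|_\infty\le(2^j+1)n$. The Taylor expansion of $D!\,P$ at $\bm w$ has integer
coefficients and no term of degree less than $m_j$. Therefore
$$v_\p(\Omega)\ge m_j\ge\tfrac12(m_j+m_{j+1}+\cdots+m_J).$$
So the left-hand side of (\ref{eq3.4}) is at least
$\frac12\sum_j2^{J-j}\Theta_{\xi,\eta}(2^jn)$. Dividing by $2^{J-1}$ completes the
proof.
\end{proof}

We can now prove the first theorem.\\

{\it Proof of Theorem \ref{thm1.2}.} The implication (ii)$\Rightarrow$(iii) follows
from Lemma \ref{lem2.3} (i), (\ref{eq2.1}) and Lemma \ref{lem2.1}.

(iii)$\Rightarrow$(i). For $\gamma\in\Psi_0$ and $0\le k<n$, the number
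$d(\gamma+k)$ is a nonzero integer of size $O(n)$. So $A_n(\Psi_0)$ is a unit at
$\p$ if $p>Cn$ with $C$ large. By Lemma \ref{lem2.1}, the other factors
$A_n(\Psi_i)$ are integral at $\p$ once $p$ is large.

(i)$\Rightarrow$(ii). Suppose that $\Delta_i(w_0,\cdot)$ takes a negative value for
some $i$ and some $|w_0|>B$. Replacing $\theta_i$ by $-\theta_i$ if necessary, we may
assume that $w_0>B$. By Lemma \ref{lem2.2}, there is a positive integer $C_1$ such
that for every integer $m\ge0$ one can find $n_m$ with
$$1\le n_m\le C_1(m+1)\quad{\rm and}\quad\Delta_i(w_0+m,n_m)<0.$$
Let $\xi:=\theta_i+w_0$, and let $C_2\ge CC_1$ be a large constant. Consider a prime
ideal $\p$ with $p>C_2N$ and $v_\p(\xi+m)>0$ for some $0\le m<N$. Then all parameters
are integral at $\p$, and the $c_\gamma$ and $A_{n_m}(\Psi_0)$ are units. If
$w\ne w_0+m$ and $\Delta_i(w,n_m)\ne0$, then $w-w_0-m$ is a nonzero rational number of
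size $O(N)$ with bounded denominator. So it is a unit at $\p$, and hence so is
$\theta_i+w$. By (\ref{eq1.1}),
$$v_\p(A_{n_m}(\Psi_i))=\Delta_i(w_0+m,n_m)\,v_\p(\xi+m)<0.$$

But $v_\p(A_{n_m})\ge0$ by (i). So there is an irrational upper parameter $\alpha$
outside $\Psi_i$ with $v_\p(\alpha+k)>0$ for some $0\le k<n_m\le C_1N$. The numbers
$1,\xi,\alpha$ are linearly independent over $\Q$, and $\p$ is counted in
$\Theta_{\xi,\alpha}(C_1N)$. Summing over all irrational upper parameters $\alpha$
outside $\Psi_i$, we obtain from Lemma \ref{lem2.4} a constant $c>0$ such that
$$\sum_\alpha\Theta_{\xi,\alpha}(C_1N)\ge cN\log N$$
for all large $N$. Take $N=2^jn$, multiply by $2^{-j}$ and sum over $1\le j\le J$.
Proposition \ref{prop3.3}, with $C_1n$ in place of $n$, gives
$$cJ\,n\log n\le34r\kappa C_1\sqrt J\,n\log n+O_J(n).$$
Letting $n\to\infty$, we get $c\sqrt J\le34r\kappa C_1$ for every $J$, which is
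impossible.

Finally, N-integrality implies (i) by Lemma \ref{lem2.1}. This proves
Theorem \ref{thm1.2}. \hfill$\Box$

\section{Frobenius elements, rational parameters and proofs of Theorems
\ref{thm1.3} and \ref{thm1.4}}

In this section, $\sigma\in G$, $a:=a_\sigma$, and $\p$ is an unramified prime ideal
of $L$ with Frobenius element $\sigma$. Thus $ap\equiv1\bmod E$. By Chebotarev's
theorem there are infinitely many such $\p$, and we always assume that $p$ is large.

If $\sigma\gamma\ne\gamma$ for a parameter $\gamma$, then
$\gamma^p\equiv\sigma\gamma\not\equiv\gamma\bmod\p$. So $\gamma$ is not congruent to
an integer, and $v_\p((\gamma)_n)=0$ for all $n$. The parameters fixed by $\sigma$ lie
in $\Z_p$. For a list $\Psi'$ of them, and integers $m\ge0$ and $0\le n'\le p^l$, one
has
\begin{equation}\label{eq4.1}
V_l(\Psi',mp^l+n')=me(\Psi')+V_l(\Psi',n'),\qquad
V_l(\Psi',n')=\sum_{\substack{\gamma\in\Psi'\\ T_l(\gamma)<n'}}e_\gamma.
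\end{equation}
The following lemma extends \cite[Lemmas 5.5 and 5.8]{HW}.

\begin{lem}\label{lem4.1}
For almost all $\p$ with Frobenius element $\sigma$ and all $l\ge1$, the point
$\bm y=\bm y_l(\p)$ is generic for $a^l$. Moreover, for $\gamma,\rho\in\Psi_\sigma$,
$$T_l(\gamma)=p^l\langle\gamma(a^l,\bm y)\rangle-\gamma_0,$$
and $T_l(\gamma)\le T_l(\rho)$ holds if and only if
$\gamma(a^l,\bm y)\preccurlyeq\rho(a^l,\bm y)$.
\end{lem}

\begin{proof}
Let $\lambda$ run over the members of $\Psi_\sigma$ and their differences, and let
$C:=\max|\lambda_0|$. The number
$$p^l\lambda(a^l,\bm y)-\lambda_0=(a^lp^l-1)\lambda_0+\sum_{j=1}^g\lambda_jT_l(\omega_j)$$
is an integer congruent to $-\lambda$ modulo $p^l\Z_p$. Suppose that
$\lambda\notin\Z$ and that $\lambda(a^l,\bm y)$ is within $(C+1)/p^l$ of an integer.
Then $\p$ divides one of the nonzero numbers $\lambda+k$ with $k\in\Z$ and
$|k|\le2C+1$. We exclude these finitely many $\p$. In particular, $\bm y$ is generic.

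Now $p^l\langle\gamma(a^l,\bm y)\rangle-\gamma_0$ is an integer congruent to
$-\gamma$. It lies in $[0,p^l-1]$: this follows from the above if $\gamma\notin\Z$,
and it equals $p^l-\gamma$ if $\gamma$ is a positive integer. So it is $T_l(\gamma)$.
If $\gamma-\rho\notin\Z$, then $p^l\langle\gamma(a^l,\bm y)\rangle$ and
$p^l\langle\rho(a^l,\bm y)\rangle$ differ by more than $C\ge|\gamma_0-\rho_0|$. If
$\gamma-\rho\in\Z$, then $T_l(\rho)-T_l(\gamma)=\gamma-\rho$. In both cases the two
orders agree.
\end{proof}

By (\ref{eq4.1}) and Lemma \ref{lem4.1}, $V_l(\Psi_\sigma,T_l(\rho)+1)$ is the sum in
(\ref{eq1.2}) for $a^l$ and $\bm y_l(\p)$. In particular,
\begin{align}
V_l(\Psi_\sigma,T_l(\rho)+1)&\ge\delta_\sigma(\rho,a^l)&&(\rho\in\Psi_\sigma),\label{eq4.2}\\
V_l(\Psi_0,T_l(\rho)+1)&=\delta_{\bm{\mu,\nu}}(a^l\rho,a^l)&&(\rho\in\Psi_0).\label{eq4.3}
\end{align}
If Statement I is true, then Lemma \ref{lem2.3} (i) gives, for almost all $\p$,
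\begin{equation}\label{eq4.4}
v_\p(A_n)\ge\sum_{l\ge1}V_l(\Psi_\sigma,n).
\end{equation}

\begin{lem}\label{lem4.2}
Assume Statement I and $e(\Psi_\sigma)>0$. For almost all $\p$ with Frobenius element
$\sigma$, if $V_1(\Psi_\sigma,n)\ge0$ for $0\le n<p$, then $v_\p(A_n)\ge0$ for all $n$.
\end{lem}

\begin{proof}
By (\ref{eq4.1}), $V_1(\Psi_\sigma,n)\ge\lfloor n/p\rfloor$. For $l\ge2$, Lemma
\ref{lem2.3} (i) gives $V_l(\Psi_\sigma,n)\ge V_l(\Psi_0,n)$. For $\gamma\in\Psi_0$,
the numbers $d(\gamma+k)$ with $0\le k<n$ are distinct nonzero integers of size
$O(n)$, so $O(n/p^l)$ of them are divisible by $p^l$. By (\ref{eq4.4}),
$$v_\p(A_n)\ge\lfloor n/p\rfloor-O(n/p^2)>-1$$
for all $n$ once $p$ is large. The left-hand side is an integer, so it is
nonnegative.
\end{proof}

For quadratic fields we need the following theorem, in the form used in
\cite[Lemma 4.1]{HW}.

\begin{lem}\cite{DFI,To}\label{lem4.3}
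Let $f\in\Z[X]$ be an irreducible quadratic polynomial. Let $p$ run over the primes of
an arithmetic progression, and suppose that $f$ has a root modulo infinitely many of
them. Then the fractions $x/p$ with $0\le x<p$ and $f(x)\equiv0\bmod p$, ordered by
$p$, are uniformly distributed in $[0,1]$.
\end{lem}

{\it Proof of Theorem \ref{thm1.3}.} (i). By Lemma \ref{lem2.1}, it suffices to show
for each $\sigma$ and almost all $\p$ with Frobenius element $\sigma$ that
$v_\p(A_n)\ge0$ for all $n\ge1$. By Statement II, there are two cases.

{\sc Case 1.} $e(\Psi_\sigma)>0$. For $0\le n<p$, the number $V_1(\Psi_\sigma,n)$ is
either $0$ or of the form $V_1(\Psi_\sigma,T_1(\rho)+1)$. It is nonnegative by
(\ref{eq4.2}) and Statement III$(\sigma)$. So Lemma \ref{lem4.2} applies.

{\sc Case 2.} $e(\Psi_\sigma)=0$. By periodicity, the inequalities of Statement
III$(\sigma)$ hold for all $h\ge1$. Let $x_l\in\{0,...,p^l-1\}$ be the residue of
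$n-1$ modulo $p^l$. Among the $\gamma\in\Psi_\sigma$ with $T_l(\gamma)\le x_l$, let
$\rho_l$ be one with the largest $T_l$. If there is none, as happens for all large
$l$, then $V_l(\Psi_\sigma,n)=0$. Otherwise (\ref{eq4.1}) and (\ref{eq4.2}) give
$V_l(\Psi_\sigma,n)\ge\delta_\sigma(\rho_l,a^l)$, which is nonnegative if $\rho_l$ is
minimal.

So we may assume that there is a largest $h$ for which $\rho:=\rho_h$ exists and is not
minimal. Let $c$ be the least positive integer with $\rho-c\in\Psi_\sigma$. By Lemma
\ref{lem4.1}, for every $l$, the next value of $T_l$ on $\Psi_\sigma$ after $T_l(\rho)$
is $T_l(\rho-c)=T_l(\rho)+c$. Hence $x_h=T_h(\rho)+j$ with $0\le j<c$. Reducing modulo
$p^l$, we get $x_l=T_l(\rho)+j$, and so $\rho_l=\rho$, for all $l\le h$. By
(\ref{eq4.4}),
$$v_\p(A_n)\ge\sum_{l=1}^h\delta_\sigma(\rho,a^l)\ge0.$$
This proves part (i).

(ii). Statement I holds by Theorem \ref{thm1.2}. By Lemma \ref{lem2.3} (ii), the
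classes fixed by $\sigma$ but not contained in $\Psi_\sigma$ have $e(\Psi_i)=0$. Fix a
large $\p$ with Frobenius element $\sigma$. By (\ref{eq4.1}),
$V_l(\Psi,n)=e(\Psi_\sigma)n/p^l+O(1)$. Taking norms shows that $V_l(\Psi,n)=0$ unless
$l=O(\log n)$. Hence
$$0\le v_\p(A_n)=\frac{e(\Psi_\sigma)n}{p-1}+O(\log n),$$
and Statement II follows.

We turn to Statement III$(\sigma)$. Let $\rho\in\Psi_\sigma$. By Lemma \ref{lem2.3}
(iii), for almost all $\p$, equality holds in (\ref{eq4.4}) whenever
$n\equiv1-\rho$ or $n\equiv0\bmod\p$. Let $h=1$ if $e(\Psi_\sigma)>0$, and let $h\ge1$
be arbitrary if $e(\Psi_\sigma)=0$. For $1\le l\le h+1$, choose a closed ball
$U_l\subset(0,1)^g$ of positive radius consisting of points that are generic for $a^l$
and attain the minimum $\delta_\sigma(\rho,a^l)$. We claim that infinitely many $\p$
with Frobenius element $\sigma$ satisfy
\begin{equation}\label{eq4.5}
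\bm y_l(\p)\in U_l\ \ (1\le l\le h)\qquad{\rm and}\qquad
T_{h+1}(\gamma)\ge p^h\ \ (\gamma\in\Psi_\sigma).
\end{equation}

Suppose first that $\sigma$ has dense residues. This includes the case
$\Psi_\sigma=\Psi_0$, where $g=0$ and the condition is Chebotarev's theorem. Then
infinitely many $\p$ have $\bm y_l(\p)\in U_l$ for all $l\le h+1$. On $U_{h+1}$, the
numbers $\langle\gamma(a^{h+1},\bm y)\rangle$ have a positive lower bound. So
(\ref{eq4.5}) follows from Lemma \ref{lem4.1}.

Suppose next that $K$ is quadratic and $\Psi_\sigma\ne\Psi_0$, so that $g=1$. We argue
as in \cite{HW}. Statement II for an element of $G$ that is nontrivial on $K$ gives
$e(\Psi_0)\ge0$. Hence $e(\Psi_\sigma)>0$ and $h=1$. For rational $\gamma$, Lemma
\ref{lem4.1} gives $T_2(\gamma)\ge p$. For irrational $\gamma$, let $f_\gamma\in\Z[X]$
be a quadratic polynomial with root $-\gamma$ and leading coefficient $u_\gamma$. If
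$T_2(\gamma)<p$, then $p^2\mid f_\gamma(T_1(\gamma))$. So
$u_\gamma\langle\gamma(a,\bm y_1(\p))\rangle^2$ is within $O(1/p)$ of an integer. Shrink
$U_1$ so that it avoids the finitely many points at which some
$u_\gamma\langle\gamma(a,\bm y)\rangle^2$ is an integer. Then $\bm y_1(\p)\in U_1$
implies (\ref{eq4.5}) for large $p$. Since $L$ is abelian, the Frobenius element is
determined by a congruence on $p$. Lemma \ref{lem4.3}, applied to a polynomial with root
$-\omega_1$, now proves the claim.

Take a large $\p$ satisfying (\ref{eq4.5}). For $n\le p^h$ and $l>h$, one has
$V_l(\Psi_\sigma,n)=0$, since $T_l(\gamma)\ge T_{h+1}(\gamma)\ge n$. The choice
$n=T_h(\rho)+1$ in (\ref{eq4.1}) therefore gives
$$0\le v_\p(A_n)=\sum_{l=1}^h\delta_\sigma(\rho,a^l).$$
Finally, let $e(\Psi_\sigma)=0$, $h\ge2$ and $\rho$ be minimal. Let $n$ be the least
multiple of $p^{h-1}$ exceeding $T_h(\rho)$. Then $n\le p^h$, and
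$V_l(\Psi_\sigma,n)=0$ for $l<h$. By Lemma \ref{lem4.1} and the compactness of $U_h$,
every $T_h(\gamma)>T_h(\rho)$ exceeds $T_h(\rho)$ by at least a fixed positive multiple
of $p^h$, and so is at least $n$. Hence
$$0\le v_\p(A_n)=V_h(\Psi_\sigma,T_h(\rho)+1)=\delta_\sigma(\rho,a^h).$$
Thus Statement III$(\sigma)$ is true, and Theorem \ref{thm1.3} is proved.
\hfill$\Box$\\

{\it Proof of Theorem \ref{thm1.4}.} For $\rho\in\Psi_0$, the number
$\delta_{\bm{\mu,\nu}}(a\rho,a)$ depends on $a$ only modulo $d$. It equals
$\delta_\sigma(\rho,a)$ when $\Psi_\sigma=\Psi_0$. So if $F_{\bm{\alpha,\beta}}(z)$ is
N-integral, then Theorem \ref{thm1.3} (ii) gives Statements I and II, and
\begin{equation}\label{eq4.6}
\delta_{\bm{\mu,\nu}}(a\rho,a)\ge0\quad{\rm for\ all}\ \rho\in\Psi_0\
{\rm and\ all\ free}\ a.
\end{equation}

(i). Necessity has just been shown. For sufficiency, let $\p$ be large with Frobenius
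element $\sigma$, let $a=a_\sigma$, and let $0\le n'<p^l$. We claim that
$V_l(\Psi_0,n')\ge0$. This is clear if no component $\beta$ of $\bm\nu$ has
$T_l(\beta)<n'$. Otherwise take such a $\beta$ with $T_l(\beta)$ largest. Then
$\beta\ne1$, because $T_l(1)=p^l-1$. By (\ref{eq4.3}) and Statement IV,
$$V_l(\Psi_0,n')\ge V_l(\Psi_0,T_l(\beta)+1)=\delta_{\bm{\mu,\nu}}(a^l\beta,a^l)\ge0.$$
Lemma \ref{lem2.3} (i) now gives $V_l(\Psi_\sigma,n')\ge0$. By (\ref{eq4.1}) and
Statement II, $V_l(\Psi_\sigma,n)\ge0$ for all $n$ and $l$. So
$F_{\bm{\alpha,\beta}}(z)$ is N-integral by (\ref{eq4.4}) and Lemma \ref{lem2.1}.

(ii). This follows from Theorem \ref{thm1.2} and Lemma \ref{lem2.1}, since
$A_n=\prod_{i=0}^tA_n(\Psi_i)$.

(iii). Here Statement IV$(a)$ is vacuous, so part (i) applies.

(iv). Let $a$ be coprime to $d$. The $\sigma$ with $a_\sigma\equiv a\bmod d$ form a coset
of ${\rm Gal}(L/\Q(\zeta_d))$. If all of them fixed $K$ pointwise, then so would this
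subgroup, and we would have $K\subset\Q(\zeta_d)$. So for one of them, the fixed elements
of $K$ form a proper subfield, which must be $\Q$. Thus every $a$ is free. Each nonzero
value of $\delta_{\bm{\mu,\nu}}(\cdot,a)$ is taken at some $a\rho$ with $\rho\in\Psi_0$,
so (\ref{eq4.6}) is the condition of Theorem \ref{thm1.1}. Conversely, that condition
implies Statement IV$(a)$ for all $a$. It also implies $e(\Psi_0)\ge0$, and hence
Statement II. So part (i) gives the sufficiency. This proves Theorem \ref{thm1.4}.
\hfill$\Box$

\section{The remaining case and roots of polynomial congruences}

Theorem \ref{thm1.4} (i) leaves out the series for which Statement IV$(a)$ fails at some
$a$ that is not free. The irrational parameters may then make up for the rational ones.
We show that deciding whether they do amounts, in general, to locating roots of
congruences.

\begin{prop}\label{prop5.1}
Let $f\in\Z[X]$ be irreducible of degree at least $2$, with splitting field $L_0$. Let
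$q\ge5$ be a prime that is unramified in $L_0$ and satisfies $q\equiv1\bmod[L_0:\Q]$. Let
$b\in\{1,...,q-1\}$ be a primitive root modulo $q$, and let $h\in\{0,...,q-1\}$. Then one
can construct parameters in $K=L_0(\zeta_q)$, satisfying Statements I and II, for which
the following are equivalent.

{\rm (i).} $F_{\bm{\alpha,\beta}}(z)$ is not N-integral.

{\rm (ii).} For infinitely many primes $p\equiv b\bmod q$ that split completely in $L_0$,
the polynomial $f$ has a root $x$ modulo $p$ with $h/q\le x/p<(h+1)/q$.
\end{prop}

\begin{proof}
One has ${\rm Gal}(K/\Q)={\rm Gal}(L_0/\Q)\times(\Z/q\Z)^\times$. Let $\tau\ne1$ be in the
first factor. If $(\tau,b)^j=(1,b)$, then $j\equiv1\bmod(q-1)$, and so $\tau=\tau^j=1$, a
contradiction. Hence there is an $\eta_\tau\in K$ that is fixed by $(\tau,b)$ but not by
$(1,b)$. Let $f(-\theta)=0$. Take $\bm\beta=(b/q)$, and let $\bm\alpha$ consist of the
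numbers
\begin{gather*}
j/q\quad(1\le j<q,\ j\ne b),\qquad\eta_\tau+j/q\quad(\tau\ne1,\ 0\le j<q),\\
\theta+j/q\quad(0\le j<q,\ j\not\equiv-bh\bmod q).
\end{gather*}
Statement I is clear, and $e(\Psi_\sigma)\ge q-3>0$ for all $\sigma$. Let $\p$ be large
with Frobenius element $\sigma$, and let $a=a_\sigma$. All $A_n$ are integral at $\p$ if
and only if some upper parameter $\alpha$ fixed by $\sigma$ satisfies
\begin{equation}\label{eq5.1}
T_1(\alpha)\le T_1(b/q).
\end{equation}
Indeed, if there is one, then Lemma \ref{lem4.2} applies. If there is none, then
$v_\p(A_n)<0$ for $n=T_1(b/q)+1$.

For $1\le j<q$ one has $T_1(j/q)=p\langle aj/q\rangle-j/q$, which is smallest exactly for
$j\equiv p\bmod q$. So a rational $\alpha$ satisfies (\ref{eq5.1}) if and only if
$p\not\equiv b\bmod q$. Now let $p\equiv b\bmod q$, so that $\sigma|_K=(\tau,b)$ for some
$\tau$ and $T_1(b/q)=\lfloor p/q\rfloor$. Put $\lambda:=\eta_\tau$ if $\tau\ne1$ and
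$\lambda:=\theta$ if $\tau=1$, and let $y:=T_1(\lambda)/p$. Since $\p$ divides no
$q\lambda+k$ with $k\in\Z$ and $|k|\le q$, the distance from $y$ to $\frac1q\Z$ exceeds
$1/p$. Hence
$$T_1(\lambda+j/q)=p\langle y+aj/q\rangle-j/q,$$
and $\lambda+j/q$ satisfies (\ref{eq5.1}) exactly when $\langle y+aj/q\rangle<1/q$, that
is, when $j\equiv-b\lfloor qy\rfloor\bmod q$. If $\tau\ne1$, this number is an upper
parameter. If $\tau=1$, it is an upper parameter unless $\lfloor qy\rfloor=h$, and none of
the $\eta_{\tau'}$ is fixed by $\sigma$.

So integrality fails at a large $\p$ exactly when $\sigma|_K=(1,b)$ and
$\lfloor qT_1(\theta)/p\rfloor=h$. As $\p$ runs over the prime ideals above such a $p$, the
number $T_1(\theta)$ runs over the roots of $f$ modulo $p$. Lemma \ref{lem2.1} finishes the
proof.
\end{proof}

We end with an illustration of Theorem \ref{thm1.4}.\\

\noindent{\bf Example 5.2.} Let $\theta=\sqrt[3]{2}$.

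(a). Take $\bm\alpha=(\theta,\theta+\frac12)$ and $\bm\beta=(2\theta)$. With
$\theta_1=\theta$ one has $B=1$, and only $w=\frac32$ and $w=2$ need to be tested. We find
$k_{\theta+1/2}(\frac32)=1<3=k_{2\theta}(\frac32)$ and $k_\theta(2)=2<4=k_{2\theta}(2)$. So
Statement I is true, and $F_{\bm{\alpha,\beta}}(z)$ is N-integral.

(b). For no positive integer $m$ is the series
$$\sum_{n=0}^\infty\frac{\big((\theta)_n(\theta^2)_n(\theta+\theta^2)_n\,n!\big)^m}
{(2\theta)_n}z^n$$
N-integral. Indeed, here $B=0$ and the class of $\theta$ has $\Delta_1(\frac12,2)=-1$.

(c). Consider
$$\sum_{n=0}^\infty\frac{z^n}{n!^m}\prod_{k=0}^{n-1}(k^3+2)(k^2+3).$$
The upper parameters are the three cube roots of $2$ and $\pm\sqrt{-3}$, so Statement I is
true. They generate a Galois field with group $S_3$. The identity fixes five of them, a
$3$-cycle fixes two, and a transposition fixes one. By Theorem \ref{thm1.4} (iii), the
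series is N-integral for $m=1$ and is not N-integral for $m\ge2$. \hfill$\Box$

\end{document}
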